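\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Up}{\Upsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\indbl}{\text{ind-dbl}}

\begin{document}
\title[K\"unneth formulas and finite-dimensionality]{Categorical K\"unneth formulas and finite-dimensionality of motives}
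\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richarz and Scholbach conjectured two categorical K\"unneth formulas for \'etale motives, one for ind-dualizable objects and one for Weil objects. We prove that in positive characteristic the first is equivalent to the Kimura--O'Sullivan conjecture and implies the second. In every characteristic, the first formula with a proper factor is equivalent to Ayoub's conjecture that nearby cycles are conservative, and both are equivalent to the finite-dimensionality of the motives of smooth hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local system on a connected space is zero as soon as one of its fibers is zero. This fact underlies the K\"unneth formula for categories of local systems. Its analogue for motives is open. Richarz and Scholbach \cite{RS} therefore prove their K\"unneth formulas modulo the kernel of the adic realization, and state the formulas for \'etale motives as conjectures.

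This paper determines the strength of the first conjecture, when one factor is proper, in terms of Chow motives. The second conjecture is then deduced from it. Throughout, $\DA(X)$ denotes \'etale motives with rational coefficients and $\D(X)$ its compact objects. For integral coefficients see Remark~\ref{integral}.

\subsection{The K\"unneth formula, nearby cycles and hypersurfaces}
For schemes $X,Y$ of finite type over a field $k$, the exterior product
\begin{equation}\label{box}
\DA(X)^{\indbl}\otimes_{\DA(k)}\DA(Y)^{\indbl}\longrightarrow\DA(X\times Y)^{\indbl}
\end{equation}
is fully faithful \cite[Proposition 4.6]{RS}. The superscript denotes the subcategory generated under colimits by dualizable objects. According to \cite[Conjecture 1.2]{RS}, \eqref{box} is an equivalence if $Y$ is smooth and proper, and in characteristic $0$ for every smooth $Y$.

A motive is \emph{even} if one of its exterior powers vanishes, \emph{odd} if one of its symmetric powers vanishes, and \emph{finite-dimensional} if it is the sum of an even and an odd motive. The Kimura--O'Sullivan conjecture asserts that all Chow motives are finite-dimensional \cite{Ki,AK}.

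\begin{theo}[Section \ref{sec-proper}]\label{main}
Fix a characteristic $p\ge0$. The following statements, each required for all fields $k$ of characteristic $p$, are equivalent.
\begin{enumerate}
\item The functor \eqref{box} is an equivalence whenever $Y$ is smooth and proper.
\item It is an equivalence for $X=\Gm$ and $Y=\PP^1$ over $\bar k$.
\item For a smooth connected curve $C$ over $\bar k$ and $y\in C(\bar k)$, the nearby cycles functor $\Psi_y\colon\D(\bar k(C))\to\D(\bar k)$ is conservative.
\item A dualizable motive on a connected $k$-scheme of finite type is zero if one of its fibers is zero.
\item A morphism between such motives is $\otimes$-nilpotent if one of its fibers is.
\item Every smooth hypersurface in a projective space over $\bar k$, of degree invertible in $k$, has a finite-dimensional motive.
\end{enumerate}
\end{theo}

Statement (3) is Ayoub's conservation conjecture \cite[Conjecture 5.1]{Ay1}, originally made in characteristic $0$. The implications (3)$\Rightarrow$(4)$\Rightarrow$(6), by deformation to the Fermat hypersurface, follow his argument in \cite[\S5]{Ay1}. The new implications are (2)$\Rightarrow$(6) and (6)$\Rightarrow$(1), (3), (5). For constant motives, (5) holds unconditionally by the argument of Voevodsky and Voisin for algebraically trivial cycles \cite{Vo}.

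\begin{theo}[Section \ref{sec-p}]\label{mainp}
If $p>0$, these statements are also equivalent to the Kimura--O'Sullivan conjecture over all algebraically closed fields of characteristic $p$.
\end{theo}

For $p>0$, statement (1) is the whole of \cite[Conjecture 1.2]{RS}. For $p=0$, that conjecture implies (1)--(6), but we do not deduce its non-proper case from them (Remark~\ref{open}). None of (1)--(6) is proved here unconditionally.

\subsection{Unique continuation}
The passage from hypersurfaces to arbitrary families of mixed motives has three steps. First, (6) gives even generators for $\D(k)$ and controls the parity of the image of $H_c^*\to H^*$. On a curve this yields a maximum principle: a section of a generator which vanishes at all punctures is zero.

Second, suppose that a section $\alpha$ vanishes at a single point $y$. Choose a function $t$ whose only pole is $y$ and which vanishes at the other punctures. Then $\alpha\boxtimes\alpha$ vanishes at every puncture of the curve $t(x_1)t(x_2)=c$. The maximum principle on this curve forces $\alpha=0$.

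Third, a torsor of frames carries the conclusion from the generators to all motives (Theorem~\ref{compare}).

\subsection{Weil motives}
For $X$ of finite type over $\F_q$, a compact Weil motive is an object of $\D(\bar X)$, where $\bar X=X_{\bar\F_q}$, with an isomorphism to its pullback under the partial Frobenius $\varphi_X$. These form a category $\D(X^W)$ with ind-completion $\DA(X^W)$. On a product one uses commuting isomorphisms for both partial Frobenii.

\begin{theo}[Section \ref{sec-weil}]\label{mainW}
The statements of Theorem~\ref{main} in characteristic $p$ imply the motivic Drinfeld lemma \cite[Conjecture 1.6]{RS}: for all $X,Y$ of finite type over a finite field $\F_q$ of characteristic $p$,
\[
\DA(X^W)\otimes_{\DA(\bar\F_q)}\DA(Y^W)\xrightarrow{\ \cong\ }\DA(X^W\times Y^W).
\]
\end{theo}

\section{Preliminaries on motives}

\subsection{Notation}
We use the six functors, continuity, and the conservativity of the family of pullbacks to all points \cite{Ay3,CD}. Over a field, compact motives are dualizable, and extension of the field is faithful on them. Over an algebraically closed field, they are generated as a thick subcategory by twists of motives of smooth projective varieties.

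For $a\colon X\to\operatorname{Spec}k$ we write $\Gamma(X,M)=a_*M$ and $\Gamma_c(X,M)=a_!M$. For $M=1$ these are denoted $h(X)$ and $h_c(X)$. The natural map $\Gamma_c\to\Gamma$ is called the \emph{interior map}.

A morphism of dualizable objects corresponds to a map $f\colon1\to P$ with $P$ dualizable. Put $\Tel(f)=\operatorname{colim}(1\to P\to P^{\otimes2}\to\cdots)$. As the unit is compact, $f$ is $\otimes$-nilpotent if and only if $\Tel(f)=0$. A $\otimes$-nilpotent endomorphism of a dualizable object is nilpotent, because its powers are contractions of its tensor powers.

\subsection{Even objects}\label{even}
Even objects are stable under finite sums, retracts, tensor products and duals, and the shift exchanges even and odd. Let $V$ be dualizable and even over a connected regular base. Then $r=\dim V$ is a non-negative integer and $\Lambda^{r+1}V=0$ \cite[\S9.1]{AK}. In particular, $V=0$ if $r=0$, and otherwise $1$ is a retract of $V\otimes V^\vee$. It also follows that $\Lambda^rV$ is invertible.

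By \cite[Theorem 3.1]{Iw}, such objects correspond to symmetric monoidal functors out of the derived $\infty$-category of representations of $\mathrm{GL}_r$. Let $\mathcal O(V)$ be the image of $\mathcal O(\mathrm{GL}_r)$. It is a commutative algebra with split injective unit, and $\mathcal O(V)\otimes V$ is a free module of rank $r$. As an object, it is a direct sum of retracts of the objects $V^{a,b}=V^{\otimes a}\otimes(V^\vee)^{\otimes b}$.

We use Theorem~\ref{main}(6) in the following form.

\begin{assu}\label{H}
For every smooth projective hypersurface $H$ of even dimension and invertible degree over a field of characteristic $p$, the motive $h(H)$ is even.
\end{assu}

This can be checked over algebraically closed fields. It follows from (6): the odd summand of $h(H)$ has no $\ell$-adic cohomology, so it has dimension $0$ and vanishes.

\subsection{Nearby cycles}
Let $y$ be a rational point of a smooth $k$-curve $C$, with uniformizer $\eps$. Unless indicated otherwise, $(C,y)=(\A^1,0)$. For $\mathcal S$ of finite type over $C$ we have the functors $\chi=i^*j_*$ and $\Up=\chi(-\otimes\mathcal Log)$ from the generic fiber to the fiber over $y$. For $k$ algebraically closed, the total nearby cycles are $\Psi=\Up(-\otimes\mathcal A)$. Here one works over the henselization, and $\mathcal A$ is the colimit of the Artin motives of the finite extensions of its fraction field. We use the following facts from \cite[Chapitre 3]{Ay2}, \cite[\S\S10--11]{Ay3} and \cite{Pr}.

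\begin{enumerate}
\item[(N1)] The functors $\Up$ and $\Psi$ are lax symmetric monoidal, preserve compact objects, and commute with proper pushforward and smooth pullback. They send $1$ to $1$ if $\mathcal S\to C$ is smooth. Moreover, $\Up$ commutes with extension of $k$, and every $g$ gives a monoidal exchange map $g^*\Up\to\Up g^*$.
\item[(N2)] There is a fiber sequence $\chi\to\Up\xrightarrow{N}\Up(-1)$. The map $N$ is induced by a derivation of $\mathcal Log$, so it satisfies the Leibniz rule.
\item[(N3)] For $\mathcal S=C$, the functor $\Psi$ is symmetric monoidal.
\item[(N4)] An object $P\in\D(C)$ is dualizable near $y$ if and only if $P_y\to\Psi P$ is an isomorphism \cite[Theorem B]{Pr}.
\end{enumerate}

\begin{rema}\label{retract}
Let $\mathcal S\to C$ be smooth and let $Q,M$ be dualizable. Suppose that maps $Q\to\Up M$ and $Q^\vee\to\Up(M^\vee)$ respect the evaluation pairings. Then the first is split injective: the pairing $\Up M\otimes Q^\vee\to\Up1=1$ gives a retraction.
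\end{rema}

The first assertion below is a case of \cite[Theorem C]{Pr}.

\begin{lemm}\label{ups}
Let $\mathcal S=C$ and let $M,M'$ be compact. If $k$ is algebraically closed, $\Up M\to\Psi M$ is split injective. For any $k$, the functor $\Up$ preserves even and odd objects and commutes with duals, and $\Up M\otimes\Up M'\to\Up(M\otimes M')$ is split injective.
\end{lemm}

\begin{proof}
The last claim follows from the one on duals by Remark~\ref{retract}. For the others we may assume $k=\bar k$. The normalized trace $\mathcal A\to1$ gives a retraction $\Psi\to\Up$ which is linear over $\Up$. With (N3), this proves the claim on parity. By linearity and $\Up1=\Psi1$, the resulting idempotents of $\Psi M$ and $\Psi(M^\vee)$ are adjoint. Hence their images are dual.
\end{proof}

\subsection{Periodic fields}
In this subsection a \emph{ring} is a commutative algebra spectrum over $\Q[u^{\pm1}]$, with $u$ in degree $2$. It is a \emph{periodic field} if $\pi_0$ is a field and $\pi_1=0$. The next lemma is known \cite{Ma,BSY}; we recall the proof.

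\begin{lemm}\label{fields}
Let $P$ be a perfect module over a ring $R$. If $f\colon R\to P$ is not $\otimes$-nilpotent, there is a map to a periodic field $E$ with $f\otimes_RE\ne0$. In particular, every non-zero ring maps to a periodic field.
\end{lemm}

\begin{proof}
For $a\in\pi_0R$, the module $\Tel(f)$ stays non-zero over $R[a^{-1}]$ or over $R\otimes_{\Q[a]}\Q$. For $b\in\pi_1R$, it stays non-zero over $R\otimes_{\operatorname{Sym}(\Q[1])}\Q$, since $\operatorname{Sym}(\Q[1])$ is an extension of $\Q$ by $\Q[1]$. Non-nilpotence passes to filtered colimits of rings. By transfinite iteration we reach a ring in which every even element is zero or invertible, every odd element is zero, and $f$ is not $\otimes$-nilpotent.
\end{proof}

\begin{lemm}\label{tor}
Let $R$ be a ring such that $\pi_0R$ is a field. For any maps from $R$ to periodic fields $E_1,E_2$, one has $E_1\otimes_RE_2\ne0$.
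\end{lemm}

\begin{proof}
A product of two odd elements is nilpotent, hence zero. So $\pi_*R=A\oplus I$, where $A$ is a graded field in even degrees and $I$ is a square-zero ideal in odd degrees. Each $\pi_*E_i$ is a sum of copies of $A$. The bar resolution gives $\operatorname{Tor}^{\pi_*R}_s(A,A)=I^{\otimes_As}$, which lies in degrees congruent to $s$ modulo $2$. The Tor spectral sequence \cite[7.2.1.19]{HA} is thus concentrated in even total degree and degenerates. Its $\operatorname{Tor}_0$ is non-zero.
\end{proof}

\begin{defi}
A \emph{realization} of $k$ is a colimit-preserving symmetric monoidal functor $W\colon\DA(k)\to\mathrm{Mod}_E$, where $E$ is a periodic field. We write $W_i=\pi_iW$.
\end{defi}

Note that $W_1$ kills even objects and $W_0$ kills odd ones.

\section{From the K\"unneth formula to hypersurfaces}

Throughout this section, $k$ is algebraically closed and \eqref{box} is assumed to be an equivalence for $\Gm\times\PP^1$.

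\begin{lemm}\label{line}
Let $P$ be dualizable on $\PP^1$ and let $y\ne z$ be rational points. Then $\Gamma(\PP^1\setminus z,P)\to P_y$ is an isomorphism.
\end{lemm}

\begin{proof}
Take $y=0$ and $z=\infty$. For a motive $Q$ on $\Gm\times\A^1$, with coordinates $(\eps,w)$, consider
\[
\chi\,\pr_*Q\to\Gamma(\A^1,\chi Q)\to(\chi Q)_0\to\chi(Q|_{w=0}).
\]
The composite is $\chi$ applied to restriction to $w=0$. The outer maps are isomorphisms for exterior products of dualizable objects.

Let $Q$ be the pullback of $P$ along $(\eps,w)\mapsto\eps w$. By assumption it lies in the thick subcategory generated by such products. It extends dualizably over $\eps=0$, with constant value $P_0$. So $\chi Q$ is constant and the middle map is an isomorphism as well. After the substitution $w\mapsto\eps w$, the composite becomes the map of the lemma tensored with $\chi1=1\oplus1(-1)[-1]$.
\end{proof}

The next proof uses exterior powers for additive convolution. It is inspired by the Thom--Sebastiani theorem and the theory of exponential motives \cite{FJ}.

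\begin{prop}\label{KtoH}
Assumption~\ref{H} holds over $k$.
\end{prop}

\begin{proof}
Let $H=\{F=0\}\subset\PP^{n-1}$, with $n$ even and $d=\deg F$ invertible. We may assume $d\ge3$. Let $q$ be a non-degenerate quadratic form. The gradient map of $F+q$ is \'etale at the origin, so its critical values are not dense. Hence, for a general linear form $l$, the function $f=F+q+l$ has finitely many critical points, all with invertible Hessian. Choose $m\ge2$ larger than their number. On $\A^{nm}$ put $g=\sum_if(x^{(i)})$ and $G=\sum_iF(x^{(i)})$. Let $M=(g_!1)^{\sgn}$ be the summand on which $S_m$ acts by the sign. Then
\begin{equation}\label{acyclic}
\Gamma_c(\A^1,M)=\Lambda^mh_c(\A^n)=0.
\end{equation}

\emph{Step 1: $M$ is dualizable.} Let $\bar g(x,z)$ be the homogenization of $g$. The projective family $\bar g=uz^d$ over the $u$-line is smooth along $z=0$, and its boundary is constant. So the vanishing cycles of $g_!1$ are a sum of terms $\Phi_c$, indexed by the critical points $c$ of $g$. Every $c$ is fixed by a transposition $\tau$. By (N4), it suffices to show that $\tau$ acts trivially on $\Phi_c$.

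Near a critical point, $f$ minus its value is a non-degenerate quadratic form in the local coordinates, with coefficients in the local ring. This form has even rank and is \'etale locally hyperbolic, in every characteristic. Using the same coordinates on the two factors exchanged by $\tau$, we may replace $g$ by $g'=\sum_{i=1}^ra_ib_i$, where $\tau$ permutes the pairs $(a_i,b_i)$. This function has the same kind of compactification. The locus $a\ne0$ is an affine bundle over $(\A^r\setminus0)\times\A^1$ and contributes a constant motive to $g'_!1$. The locus $a=0$ contributes $h_c(\A^r)$, supported at $0$. So $\Phi_c=h_c(\A^r)[1]$, on which permutations act trivially.

\emph{Step 2: $(G_!1)^{\sgn}=0$.} Pull $M$ back along $[d]\colon w\mapsto w^d$, and put $v=1/w$. Scaling identifies $\{g(x)=w^d\}$ with $\{\bar g(x,v)=1\}$. Near $v=0$ the closure $\{\bar g(x,vz)=z^d\}$ of this family is smooth and proper, with constant boundary. Thus $[d]^*M^\vee$ extends to a dualizable motive $P$ on $\PP^1$, with $P_\infty^\vee=h_c(\{G=1\})^{\sgn}$.

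Write $[d]_*1=1\oplus\K$ on $\A^1$, so that $\K_0=0$. Then
\[
\Gamma(\A^1,P)=\Gamma(\A^1,M^\vee)\oplus\Gamma(\A^1,M^\vee\otimes\K).
\]
The first summand vanishes by \eqref{acyclic}, and the second restricts to zero in $P_0$. Lemma~\ref{line} with $z=\infty$ gives $P_0=0$, and with $z=1$ it gives $P_\infty=0$. By homogeneity, $(G_!1)^{\sgn}$ is supported at $0$. Its $\Gamma_c$ vanishes as in \eqref{acyclic}, so it is zero.

\emph{Step 3: conclusion.} Step 2 says that $F_!1$ is even for the convolution product $\mathrm{sum}_!(-\boxtimes-)$ on $\D(\A^1)$. Blowing up $0\in\A^n$ adds the even summands $0_*1(-j)[-2j]$. The quotient of the blow-up by $\mu_d$ is the total space $L$ of $\mathcal O_{\PP^{n-1}}(-d)$, and $F$ descends to a fiberwise linear function $F_L$. As a retract, $F_{L!}1$ is even. Say its $e$-th exterior power vanishes.

The fiberwise linear function $\sum F_L$ on $L^e$ is identically zero exactly on the fibers over $H^e$. The other fibers contribute a constant motive to its $!$-pushforward. Taking sign parts, we find that $0_*\Lambda^eh(H)$ is dualizable on $\A^1$. It is zero by (N4).
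\end{proof}

\section{Limits of clean motives}

In this section and the next, we impose Assumption~\ref{H}, and all fields have characteristic $p$.

\subsection{Interior maps}
Call a morphism $f\colon Z\to S$ of affine schemes \emph{standard} if it is smooth of constant relative dimension and $\Omega^1_{Z/S}$ is stably free. This is stable under base change and composition. A standard scheme over a field is a complete intersection in an affine space: adding variables makes its conormal module free, and \cite[Tag 07CF]{St} applies.

\begin{defi}
A motive $V\in\D(S)$ is \emph{clean of weight $n-2i$} if $\mathrm{id}_V$ factors through
\[
f_!1(i)[n]\to f_*1(i)[n]
\]
for a standard $f$ of relative dimension $n$ such that $f_!1$ is dualizable. For a field $K$, let $\V(K)$ consist of the retracts of finite sums of motives $\Up V$, with $V$ clean over $K(\eps)$.
\end{defi}

Here $f_*1$ is dual to $f_!1(n)[2n]$, and the displayed map is given by the trace pairing on $f_!1$. So clean motives are stable under pullback, tensor product, dual and twist, with the evident effect on weights. By Lemma~\ref{ups}, $\V(K)$ is stable under the last three operations. It contains the clean motives over $K$.

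\begin{prop}\label{interior}
Let $Z$ be standard of dimension $n$ over $K$. Then $h_c(Z)[n]\to h(Z)[n]$ factors through an even object of $\V(K)$. Consequently, all objects of $\V(K)$ are even.
\end{prop}

\begin{proof}
The first claim shows that clean motives over any field are even. The second then follows from Lemma~\ref{ups}.

We may assume $n$ even. Indeed, for an elliptic curve $C$ the motive $J=h^1(C)[1]$ is even of dimension $2$, and is clean by means of $C\setminus0$. So the claim for $Z\times(C\setminus0)$ gives the claim for $Z$ after tensoring with $J^\vee$.

Write $Z=g^{-1}(0)$ for a map $g\colon\A^{n+r}\to\A^r$ whose smooth locus $O$ contains $Z$. Adding variables, we arrange that $r$ is even and positive. Choose distinct primes $d,e$ different from $p$. Write $[d]_*1=1\oplus\K$ on $\A^1$, and $\K(\phi)=\phi^*\K$ for a function $\phi$. The stalk and costalk of $\K$ at $0$ vanish.

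\emph{Step 1: a local model.} Let $\phi=\sum w_i^e$ on $\A^r$, and $\mathcal P=\Up\K(\phi+\eps^{de})$. The scheme $z^d=\phi+\eps^{de}$ is smooth over the $\eps$-line where $w\ne0$. So the cofiber of $\K(\phi)\to\mathcal P$ has the form $0_*A[-r]$. We have $A\ne0$: the singularity $z^d-\phi$ is weighted homogeneous of degree $de$, so the $\ell$-adic vanishing cycles of this family have trivial monodromy and rank $(d-1)(e-1)^r$.

We claim that $0^!\K(\phi)=0$. This can be checked over $\bar K$. There it is the complement of the $\mu_d$-invariants in the fiber of $h(B)\to h(B\setminus0)$, where $B=\{z^d=\phi\}$. The deck group is the subgroup $\mu_d$ of $\Gm$ acting by $(\lambda^ez,\lambda^dw)$. A root of unity induces the same map $h(\Gm)\to1$ as the point $1$, since the difference is its class in $\bar K^\times\otimes\Q$. So $\mu_d$ acts trivially on $h(B)$ and $h(B\setminus0)$, which proves the claim. It follows that
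\[
\mathcal P\cong\K(\phi)\oplus0_*A[-r].
\]

\emph{Step 2: a smoothing.} Choose a multiple $\delta\ge\deg(\phi\circ g)$ of $d$ which is invertible in $K$. Let $F_\eps$ be the homogenization in degree $\delta$ of
\[
f_\eps=\phi\circ g+\eps^{de}v,\qquad v=1+\eps\Bigl(1+\sum x_i^\delta\Bigr).
\]
It defines a smooth hypersurface over $K(\eps)$, since it becomes the Fermat form at $\eps=\infty$. Let $1\oplus\mathcal F$ be the direct image of $1$ from the $d$-fold cyclic cover of $\PP^{n+r}\times\A^1$ defined by $F_\eps$. Put $V=\Gamma(\PP^{n+r}_{K(\eps)},\mathcal F)[n+r]$.

The motive $V$ is even by Assumption~\ref{H}, applied to the hypersurface $z^\delta=F_\eps$. It is also clean. Indeed, $\mathcal F$ is both the $!$- and the $*$-extension of its restriction to $\{F_\eps\ne0\}$. There it is a retract of the direct image from the finite \'etale cover $\{F_\eps=1\}\subset\A^{n+r+1}$, which is standard.

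\emph{Step 3: the factorization.} On an \'etale neighborhood of $O\times0$ we can write $v=\gamma^{de}$, with $\gamma=1$ for $\eps=0$. Then
\[
f_\eps=\gamma^{de}\bigl(\phi(\gamma^{-d}g)+\eps^{de}\bigr).
\]
The factor $\gamma^{de}$ does not change the cover, and the map $(\gamma^{-d}g,\eps)$ is smooth along $O\times0$. Hence $(\Up\mathcal F)|_O\cong g^*\mathcal P$. This has a direct summand supported on $Z$, with constant value $A[-r]$.

The interior map of $(\Up\mathcal F)|_O[n+r]$ factors through $\Gamma(\PP^{n+r},\Up\mathcal F)[n+r]=\Up V$. Therefore so does $A\otimes h_c(Z)[n]\to A\otimes h(Z)[n]$. The case $g=\mathrm{id}$ shows that $A$ is an even object of $\V(K)$. As $A\ne0$, the unit is a retract of $A\otimes A^\vee$. So the map in the proposition factors through $\Up V\otimes A^\vee$.
\end{proof}

\subsection{Generators and realizations}
The following is a variant of Ayoub's reduction to hypersurfaces \cite[\S5]{Ay1}.

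\begin{coro}\label{generate}
If $K$ is algebraically closed, $\V(K)$ generates $\D(K)$ as a thick subcategory.
\end{coro}

\begin{proof}
The thick subcategory $\mathcal G$ it generates is stable under duals and twists. Suppose that it contains $h_c$ of all varieties of dimension less than $n$. Let $X$ be smooth, projective and connected of dimension $n$, and let $Z\subset X$ be a standard dense open subset. The maps $h_c(Z)\to h(X)\to h(Z)$ are isomorphisms modulo $\mathcal G$, the second by duality. Their composite is zero modulo $\mathcal G$ by Proposition~\ref{interior}. So $h(X)\in\mathcal G$. By \cite{dJ}, every integral variety of dimension $n$ has a dense open subset with a finite \'etale cover that is open in such an $X$. Localization completes the induction.
\end{proof}

The next statement is a special case of Hyslop's nilpotence theorem \cite{Hy}.

\begin{coro}\label{enough}
Let $K$ be algebraically closed. A morphism in $\D(K)$ killed by all realizations is $\otimes$-nilpotent. If $M\in\D(K)$ satisfies $W_1M=0$ for all $W$, then $M$ is even.
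\end{coro}

\begin{proof}
Let $B$ be the tensor product of $\Q[u^{\pm1}]$ and the algebras $\mathcal O(V)$, for the isomorphism classes $V\in\V(K)$. Its unit is a filtered colimit of split injections, so $-\otimes B$ preserves non-nilpotence. By Corollary~\ref{generate}, $B$ is a compact generator of its category of modules in $\DA(K)$. This category is therefore the category of modules over a ring \cite[7.1.2.7]{HA}, and Lemma~\ref{fields} gives the first claim. For the second, $W_0M$ has dimension $\dim M$. Apply the first claim to the identity of $\Lambda^{\dim M+1}M$.
\end{proof}

\section{Unique continuation}

Throughout this section, $k$ is algebraically closed unless stated otherwise, $C$ is a smooth projective connected curve over $k$, and $K=k(C)$.

\subsection{The maximum principle}

\begin{prop}\label{max}
Every $V\in\V(K)$ extends to an even dualizable motive on a standard dense open $U\subset C$ with the following property. Let $S$ be a standard curve over an extension $k'$ of $k$. Let $Q=\bigotimes_ig_i^*V_i$, for finitely many $k$-morphisms $g_i\colon S\to U$ and $V_i\in\{V,V^\vee\}$. Then $\Gamma_c(S,Q)\to\Gamma(S,Q)$ factors through an odd object of $\D(k')$.
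\end{prop}

\begin{proof}
The property passes to sums and retracts. It thus suffices to treat $V_i=\Up M_i$, with $M_i$ taken from a fixed finite set of clean motives over $K(\eps)$. By continuity these extend to clean motives on $\{\eps\beta\ne0\}\subset U\times\A^1$, where the function $\beta$ is not divisible by $\eps$. Shrink $U$ so that $\beta$ is invertible on $U\times0$. The nearby cycles $\Up M_i\in\D(U)$ extend $V_i$. By Lemma~\ref{ups}, after shrinking again, they are even and dualizable with duals $\Up(M_i^\vee)$.

Let $\mathcal S\subset S\times\A^1$ be the locus where all $g_i^*\beta$ are invertible. Its special fiber is $S$, and $M=\bigotimes g_i^*M_i$ is clean on its generic fiber $\mathcal S_\eta$. The exchange maps and Remark~\ref{retract} make $Q$ a retract of $\Up M$. The interior map of $\Up M$ factors as
\[
\Gamma_c(S,\Up M)\to\Up\Gamma_c(\mathcal S_\eta,M)\to\Up\Gamma(\mathcal S_\eta,M)\to\Gamma(S,\Up M),
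\]
as one sees by compactifying $S$. Since $M$ is clean, its interior map factors through $h_c(Z)(j)[n]\to h(Z)(j)[n]$ for some $Z$ which is standard of dimension $n+1$ over $k'(\eps)$. By Proposition~\ref{interior} this factors through an odd object, and $\Up$ preserves odd objects.
\end{proof}

\subsection{Vanishing at one point}
Fix $V$ and $j\colon U\to C$ as in Proposition~\ref{max}. For a motive $Q$ on $U$ and $y\in C(k)$, put $Q_{(y)}=y^*j_*Q$. This is $Q_y$ if $y\in U$, and $\chi_yQ$ otherwise.

\begin{prop}\label{unique}
For $Q=V^{a,b}$, any $y\in C(k)$ and any realization $W$ of $k$, the map $W_0\Gamma(U,Q)\to W_0Q_{(y)}$ is injective.
\end{prop}

\begin{proof}
Let $Q'$ be the fiber of $j_*Q\to y_*Q_{(y)}$. Let $\xi\in C(K)$ be the generic point and $\rho\colon\Gamma(C,Q')_K\to Q_\xi$ the restriction map. We first show that $\rho\otimes\rho$ factors through an odd object.

By Riemann--Roch there is a non-constant $t\in K$ whose only pole is $y$ and which vanishes on $C\setminus(U\cup\{y\})$. Extracting $p$-th roots if necessary, we may assume $dt\ne0$. Put $U'=t^{-1}(\Gm)\subset U$ and
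\[
S=\{(x_1,x_2): t(x_1)t(x_2)=t(\xi)^2\}\subset(U'\times U')_K.
\]
The function $t(x_1)t(x_2)$ has finitely many critical values, all in $k$. So $S$ is a smooth curve, and it is standard by the conormal sequence. It contains $(\xi,\xi)$.

Let $\bar S$ be the closure of $S$ in $(C\times C)_K$. At a boundary point, $t$ is $0$ on one coordinate and $\infty$ on the other. So one coordinate is $y$, and $Q'\boxtimes Q'$ vanishes there. Consequently $\rho\otimes\rho$ factors as
\[
\Gamma(C,Q')_K^{\otimes2}\to\Gamma(\bar S,Q'\boxtimes Q')=\Gamma_c(S,Q\boxtimes Q)\to\Gamma(S,Q\boxtimes Q)\to Q_\xi^{\otimes2},
\]
and Proposition~\ref{max} applies.

Now let $s\in C\setminus U$. By (N3), $\Psi_s(\rho)^{\otimes2}$ factors through an odd object and has an even target. So $W\Psi_s(\rho)=0$. The map $\Psi_s(\rho)$ is the composite
\[
\Gamma(C,Q')\to\Gamma(U,Q)\to\chi_sQ\to\Up_sQ\to\Psi_sQ.
\]
The last map is split injective. The one before is injective on $W_0$, by (N2) and because $\Up_sQ$ is even.

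A class $\alpha$ in the kernel of the proposition lifts to $W_0\Gamma(C,Q')$. It therefore vanishes in $W_0\chi_sQ$ for every $s\in C\setminus U$, and so comes from $W_0\Gamma_c(U,Q)$. Proposition~\ref{max} for $S=U$ gives $\alpha=0$.
\end{proof}

\subsection{Comparison of fibers}

\begin{theo}\label{compare}
Let $\iota\colon X\to C$ be a dense open subset, $P$ a dualizable motive on $X$, and $f\colon1\to P$ a morphism. Let $W$ be a realization of $k$. If the class of $f$ in $W_0(y^*\iota_*P)$ vanishes for one $y\in C(k)$, then $W(f_x)=0$ for all $x\in X(k)$.
\end{theo}

\begin{proof}
We may replace $C$ by a finite cover and $x,y$ by preimages. By Corollary~\ref{generate} for $\bar K$ and continuity, we can then find $V$ and $U\subset X$ as in Proposition~\ref{max} such that $P|_U$ lies in the thick subcategory generated by $V$. The points $x,y$ need not lie in $U$.

Put $B=\mathcal O(V)$. Consider the rings $R=W\Gamma(U,B)$ and $R_z=WB_{(z)}$ for $z\in C(k)$, and the $R$-module $M=W\Gamma(U,B\otimes P)$. The $B$-module $B\otimes P$ lies in the thick subcategory generated by $B$. Hence
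\[
M\otimes_RR_z\cong W\bigl((B\otimes P)_{(z)}\bigr).
\]
The morphism $f$ defines a class in $\pi_0M$. For $z=y$ its image is zero by hypothesis. For $z=x$ the right side is $WP_x\otimes R_x$ by the projection formula, and the image is $W(f_x)\otimes1$. It thus suffices to show that $R_x\otimes_RR_y\ne0$, since extension of scalars from a periodic field to a non-zero ring is faithful.

By Proposition~\ref{unique}, $\pi_0R\to\pi_0R_z$ is injective for every $z$. For $z\in U$ the target is the coordinate ring of a general linear group over a field. So $\pi_0R$ is a domain. Invert all its non-zero elements to obtain rings $R'$ and $R'_z$. Then $\pi_0R'$ is a field, and $R'_z\ne0$ by injectivity. By Lemma~\ref{fields}, $R'_x$ and $R'_y$ map to periodic fields $E_x$ and $E_y$. So $R_x\otimes_RR_y$ maps to $E_x\otimes_{R'}E_y$, which is non-zero by Lemma~\ref{tor}.
\end{proof}

\begin{coro}\label{constant}
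Let $f$ be a morphism of dualizable motives on a connected $k$-scheme $X$ of finite type. For each realization $W$, the vanishing of $W(f_x)$ does not depend on $x\in X(k)$.
\end{coro}

\begin{proof}
Any two rational points are joined by a chain of smooth connected curves mapping to $X$. Apply Theorem~\ref{compare} to each curve.
\end{proof}

\begin{coro}\label{35}
Statements \textup{(3)} and \textup{(5)} of Theorem~\ref{main} hold.
\end{coro}

\begin{proof}
\emph{Statement (3).} Let $M\in\D(K)$ with $\Psi_yM=0$. Extend $M$ to a dualizable motive on an open subset not containing $y$. Let $f\colon1\to P=M\otimes M^\vee$ be the coevaluation. By (N3), Lemma~\ref{ups} and (N2), we have $\chi_yP=0$. Extend the ground field to $\bar K$, so that $\xi$ becomes a rational point. By Theorem~\ref{compare}, every realization of $\bar K$ kills $f_\xi$. By Corollary~\ref{enough}, $\mathrm{id}_M$ is $\otimes$-nilpotent, so $M=0$.

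\emph{Statement (5).} Here $k$ is arbitrary. Suppose that $f_y$ is $\otimes$-nilpotent, and let $x$ be any point of $X$. Over a large algebraically closed extension of $k$, the points $x,y$ lift to rational points of one connected component. By Corollaries~\ref{constant} and~\ref{enough}, $f_x$ is $\otimes$-nilpotent. So all fibers of $\Tel(f)$ vanish, and $\Tel(f)=0$.
\end{proof}

\section{The K\"unneth formulas}

\subsection{A finite resolution}
The following iterates the evaluation map which \cite[\S3]{RS} adapts from \cite[A.5.7]{GKRV}. Nilpotence makes the iteration stop, so conservativity on ind-objects is not needed.

Let $Y$ be smooth of pure dimension. We work either in $\D(X\times Y)$ or, over $\bar\F_q$, in the category of its objects with a $\varphi_Y$-structure. The pullback $\pi^*$ from $\D(X)$ has a right adjoint $\pi_*$. This is $\pr_{X*}$ in the first case, and the fiber of $\varphi_Y-1$ on $\pr_{X*}$ in the second. For $Q$ dualizable, put $[Q,Q']=\pi_*(Q^\vee\otimes Q')$.

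Call a pair $(Q,Q')$ of dualizable objects \emph{good} if $\pr_{X!}(Q\otimes Q'^\vee)$ is dualizable. Then $\pr_{X*}(Q^\vee\otimes Q')$ is its dual, up to twist and shift. So $[Q,Q']$ is dualizable and commutes with base change in $X$.

For $L$ dualizable, define
\[
TQ=\operatorname{cofib}\bigl(\pi^*[L,Q]\otimes L\to Q\bigr).
\]
Given $P$, let $\theta\colon P\to TP$ be the natural map and $\theta_n=T^{n-1}(\theta)\circ\dots\circ T(\theta)\circ\theta$. The fiber of $\theta_n$ is a finite extension of shifts of objects $\pi^*A\otimes L$.

\begin{prop}\label{resolve}
Assume Theorem~\textup{\ref{main}(5)}. Let $P,L$ be dualizable, with all four pairs formed from them good. Suppose that each connected component of $X$ has a closed point $x$ such that $P_x$ is a retract of $L_x$. Then $\theta_n=0$ for some $n$, and the objects $A$ above are dualizable.
\end{prop}

\begin{proof}
The last claim follows from goodness and the projection formula. Likewise, $R=[P,TP]$ is dualizable and commutes with base change. The map $\theta$ corresponds to some $f\colon1\to R$. At $x$, the retraction $L_x\to P_x$ factors through the evaluation $\pi^*[L_x,P_x]\otimes L_x\to P_x$. So the evaluation is split surjective, and $f_x=0$. By (5), $f^{\otimes n}=0$ for some $n$.

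The map $\theta$ factors through $f\otimes\mathrm{id}\colon P\to\pi^*R\otimes P$. Since $T$ commutes with $\pi^*R\otimes-$, each $T^i(\theta)$ factors through $f\otimes\mathrm{id}_{T^iP}$. By naturality, $\theta_n$ factors through $f^{\otimes n}\otimes\mathrm{id}_P$.
\end{proof}

\subsection{Ind-dualizable motives}\label{sec-proper}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(5) implies (1).} We may assume $X$ and $Y$ connected. Let $P$ be dualizable on $X\times Y$ and let $x\in X$ be closed. The pushforward $L_0$ of $P_x$ along $Y_{k(x)}\to Y$ is dualizable. For $L=\pr_Y^*L_0$, the object $P_x$ is a retract of $L_x$. All pairs are good, since $Y$ is smooth and proper. By Proposition~\ref{resolve}, $P$ is a retract of the fiber of some $\theta_n$. So it lies in the thick subcategory generated by objects $A\boxtimes L_0$ with $A$ dualizable. As \eqref{box} is fully faithful and preserves colimits, it is an equivalence.

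\emph{Each of (3) and (5) implies (4).} For (5), take the identity morphism. For (3), extend $k$, join two points by a chain of smooth curves, and use $P_y=\Psi_yP$ on each curve.

\emph{(4) implies (6).} Consider the universal smooth hypersurface of dimension $n$ and given invertible degree. Its base is connected. The hyperplane class splits its relative motive as $M\oplus\bigoplus_{i=0}^n1(-i)[-2i]$. The Fermat hypersurface has a finite-dimensional motive \cite{SK,Ki}, and the $\ell$-adic realization of $M[n]$ lies in degree $0$. So some $\Lambda^m(M[n])$ vanishes at the Fermat point. By (4) it vanishes everywhere.

Finally, (1) implies (2). Each of (2) and (6) implies Assumption~\ref{H}, by Proposition~\ref{KtoH} and Section~\ref{even}. That assumption implies (3) and (5) by Corollary~\ref{35}.
\end{proof}

\begin{rema}\label{open}
Properness was used only to make pairs good. Thus, under (6), the remaining case of \cite[Conjecture 1.2]{RS} would follow if $\pr_{X!}$ preserved dualizable motives for smooth $Y$ in characteristic $0$.
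\end{rema}

\subsection{Weil objects}\label{sec-weil}
We use the following fact \cite[Proposition 4.8]{HRS}. A dense open subset of $\bar X\times\bar Y$ stable under both partial Frobenii contains $\bar X'\times\bar Y'$, for some dense opens $X'\subset X$ and $Y'\subset Y$. So a compact motive which is isomorphic to both of its partial Frobenius pullbacks is dualizable on such a product.

\begin{proof}[Proof of Theorem~\ref{mainW}]
The functor is fully faithful \cite[Lemma 7.6]{RS}. We show that every $P\in\D(X^W\times Y^W)$ lies in the thick subcategory $\mathcal B$ generated by exterior products. By localization and induction on $\dim X+\dim Y$, we may shrink $X$ and $Y$ to dense opens at any stage. So assume that they are smooth and connected and that $P$ is dualizable.

On $\bar X\times\bar X$ consider the motive
\[
G=\pr_{12,!}\bigl(\pr_{13}^*P\otimes\pr_{23}^*P^\vee\bigr).
\]
It is isomorphic to both of its partial Frobenius pullbacks. After shrinking $X$, it is dualizable. Now choose a closed point of $X$. The finite set $\Sigma\subset\bar X$ above it meets every component. Put $L_0=\bigoplus_{x\in\Sigma}P_x\in\D(Y^W)$ and $L=1\boxtimes L_0$. Restrict $G$ to the diagonal, to $\Sigma\times\bar X$, to $\bar X\times\Sigma$ and to $\Sigma\times\Sigma$. This shows that the four pairs formed from $P$ and $L$ are good.

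The functor $T$ respects $\varphi_X$-structures. Proposition~\ref{resolve} on $\bar X$ therefore gives a map $\alpha\colon P\to P'$ in $\D(X^W\times Y^W)$, with fiber in $\mathcal B$, which becomes zero on forgetting $\varphi_X$. After shrinking again, we get a map $\alpha'\colon P'\to P''$ with the same properties.

Write $\operatorname{Hom}_0$ for morphisms with $\varphi_X$ forgotten. There is an exact sequence
\[
\operatorname{Hom}_0(P,P'[-1])\to\operatorname{Hom}(P,P')\to\operatorname{Hom}_0(P,P'),
\]
natural in $P'$. The map $\alpha$ comes from the left term, on which $\alpha'$ acts by zero. So $\alpha'\alpha=0$, and $P$ is a retract of the fiber of $\alpha'\alpha$. That fiber lies in $\mathcal B$.
\end{proof}

\begin{rema}\label{integral}
The statements of Theorem~\ref{main} also imply (1) and Theorem~\ref{mainW} with integral coefficients, over fields of finite cohomological dimension. Indeed, the arguments above only need the integral form of (5). If $f$ has a $\otimes$-nilpotent fiber, then $\Tel(f)\otimes\Q=0$ by the rational form. By rigidity, dualizable motives modulo a prime $\ell$ are locally constant \'etale complexes. So all geometric stalks of $\Tel(f)/\ell$ are isomorphic, hence zero. It follows that $\Tel(f)=0$.
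\end{rema}

\section{Finite-dimensionality in positive characteristic}\label{sec-p}

Throughout this section, $p>0$ and Assumption~\ref{H} holds. We deduce the Kimura--O'Sullivan conjecture. As it contains statement (6), this proves Theorem~\ref{mainp}.

We use Bondarko's weight complex functor $\D(k)\to K^b(\mathrm{Chow}(k))$ \cite{Bo1}. It is exact and symmetric monoidal \cite{Ao}, it is the identity on Chow motives, and it sends $h_c(Z)$ to a complex in homological degrees $\le0$.

\subsection{Finite fields}
Let $k=\bar\F_p$ and let $W$ be a realization. We may assume that $\pi_0E$ is algebraically closed. Extend a complex absolute value on $\bar\Q^\times$ to a homomorphism $|\cdot|\colon(\pi_0E)^\times\to\mathbb R_{>0}$. For a Chow motive with a model over $\F_q$, grade the super vector space $W_0\oplus W_1$ by the numbers $a=2\log_q|\lambda|$, where $\lambda$ runs through the Frobenius eigenvalues. This grading is independent of the model, functorial and monoidal.

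Apply this functor to the weight complex and take homology. We obtain a homological symmetric monoidal functor $\omega$ from $\D(k)$ to super vector spaces graded by pairs $(a,m)$. Here $m$ is the homological degree, and it contributes to the parity. For instance, $\omega(1(-1))$ is even of bidegree $(2,2)$.

The superdimension of the part of $\omega M$ of degree $a$ equals that of the weight $a$ part of the $\ell$-adic realization. For Chow motives this follows from the traces of powers of Frobenius, and in general by additivity. Hence, if $M$ is even or odd, every $a$ occurring in $\omega M$ is an $\ell$-adic weight of $M$.

The next proof follows Deligne's proof of local weight-monodromy \cite[1.8.4]{De1}.

\begin{lemm}\label{purity}
If $V$ is clean over $k(\eps)$, then $\omega\Up V$ is concentrated in bidegrees with $a=m$.
\end{lemm}

\begin{proof}
Let $\nu$ be the weight of $V$. We first show that $a,m\le\nu+2$ on $\ker N\subset\omega\Up V$.

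Choose $U\subset\Gm$ as in Proposition~\ref{max}, with $V$ clean on $U$, and let $y\in U(k)$. By Proposition~\ref{unique} and Corollary~\ref{enough}, the fiber of $\Gamma(U,V)\to V_y$ is odd. Dualizing the same statement for $V^\vee$, the cofiber $O$ of $V_y(-1)[-2]\to\Gamma_c(U,V)$ is odd. So the even part of $\omega\Gamma(U,V)$ embeds in $\omega V_y$, and the odd part of $\omega\Gamma_c(U,V)$ embeds in $\omega O$.

Both $V_y$ and $\Gamma_c(U,V)$ are retracts of motives $h_c(Z)(i)[n]$ with $n-2i=\nu$. So $m\le\nu$ on them. The $\ell$-adic realization of $V$ is a lisse sheaf in degree $0$ by Artin vanishing, and it has weights $\le\nu$. So the $\ell$-adic weights of $V_y$ and $O$ are at most $\nu+2$ \cite[3.3.1]{De1}, and $a\le\nu+2$ on $\omega V_y$ and $\omega O$. By (N2), $\ker N$ is a quotient of the even part of $\omega\chi_0V$. The bound now follows from the fiber sequence
\[
\Gamma(U,V)\to\bigoplus_{s\in\PP^1\setminus U}\chi_sV\to\Gamma_c(U,V)[1].
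\]

After trivializing the twist, $N$ has bidegree $(-2,-2)$. Decompose $\omega\Up V$ into homogeneous Jordan blocks. Let $v,Nv,\dots,N^jv$ be one of them, and let $(a,m)$ be the mean of its bidegrees. The vector $\sum_i(-1)^iN^iv\otimes N^{j-i}v$ has bidegree $(2a,2m)$ and is killed by $N$. By Lemma~\ref{ups}, its $r$-th power is non-zero in $\omega\Up(V^{\otimes2r})$. The bound for $V^{\otimes2r}$ gives $2ra,2rm\le2r\nu+2$ for all $r$. So $a,m\le\nu$. The same argument for $V^\vee$ gives the reverse inequalities. Thus $a=m$, and the two gradings agree on the whole block.
\end{proof}

\begin{prop}\label{finite}
Chow motives over $\bar\F_p$ are finite-dimensional.
\end{prop}

\begin{proof}
Consider the motives $M$ such that every non-zero homogeneous piece of $\omega M$ has $a-m\in\mathbb Z$ and parity $a-m$. They form a thick subcategory. It contains $\V(k)$ by Lemma~\ref{purity}, so it is $\D(k)$ by Corollary~\ref{generate}.

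We conclude as in \cite{KM}. Let $X$ be smooth and projective over $\F_q$, with Frobenius $\varphi$. Let $P_+,P_-\in\Q[t]$ be the characteristic polynomials on even and odd $\ell$-adic cohomology. They are coprime. We have just shown that $W_0h(X)$ and $W_1h(X)$ have no common eigenvalue. Comparing traces of powers, their characteristic polynomials are $P_+$ and $P_-$. So every realization kills $(P_+P_-)(\varphi)$, which is nilpotent by Corollary~\ref{enough}. This gives $h(X)=M_+\oplus M_-$ with $P_\pm(\varphi)$ nilpotent on $M_\pm$. For every $W$ we have $W_1M_+=W_0M_-=0$. By Corollary~\ref{enough}, $M_+$ is even and $M_-$ is odd.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem~\ref{mainp}]
Let $K$ be algebraically closed of characteristic $p$. The category $\mathrm{Num}$ of numerical motives over $K$ is semisimple \cite{Ja}. As in \cite{Bo2}, consider the weight complex functor $\D(K)\to K^b(\mathrm{Num})$. By Corollary~\ref{generate}, each simple numerical motive is, up to shift, a summand of the image of an even object. So numerical motives are finite-dimensional. Changing the commutativity constraint by parity and applying \cite[7.1]{De2} gives a faithful tensor functor from $\mathrm{Num}$ to super vector spaces over some field. Taking total complexes, we obtain a realization $W$ of $K$. It kills a morphism of Chow motives exactly when the morphism is numerically trivial.

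Let $f$ be a numerically trivial endomorphism of a Chow motive $M$. Spread both out over a connected $\bar\F_p$-variety $S$, with $M$ dualizable, and choose $s\in S(\bar\F_p)$. Corollary~\ref{constant}, applied to $W$ and $S_K$, shows that $f_s$ is numerically trivial. It is nilpotent by Proposition~\ref{finite} and Kimura's nilpotence theorem \cite[Proposition 7.5]{Ki}. So a power of $f$ vanishes at $s$. By Corollary~\ref{35} this power is $\otimes$-nilpotent, and $f$ is nilpotent.

Hence idempotents lift from $\mathrm{Num}$, and a numerically trivial Chow motive is zero. Lift the parity decomposition to $M=M_+\oplus M_-$. For large $n$, the motives $\Lambda^nM_+$ and $\operatorname{Sym}^nM_-$ are numerically trivial, so they vanish.
\end{proof}

\end{document}
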